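# Orlicz integrability of regeneration cycles: the optimal estimate for reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak and Bednorz bounded the Orlicz norm of the sum of a function over a regeneration cycle of a Harris chain, and asked for a counterpart for reversible chains. We prove that for reversible chains their estimate holds with a smaller Young function, given by an explicit formula, and that this function is optimal. For arbitrary chains we sharpen their estimate to an inequality that is attained, and we remove the extra hypothesis from their optimality theorem. We also find the optimal quantile condition for the central limit theorem for reversible chains with a given mixing rate.

## 1. Introduction

### 1.1 Setting

We use the setting of [1]. Let $(X_n)$ be a Harris ergodic chain on a Polish space, with kernel $P$ and stationary law $\pi$. Assume that
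$$P^m(x,\cdot)\ge\delta 1_C(x)\nu(\cdot),\qquad \delta>0,\quad \pi(C)>0,$$
where $\nu$ is a probability measure. The split chain consists of the blocks $Z_k=(X_{km},\dots,X_{km+m},Y_k)$, with $Y_k\in\{0,1\}$. Given the earlier blocks, $Z_k$ has the law of $Z_0$ under $\mathbb P_{X_{km}}$, and
$$\mathbb P_x(Y_0=1,\ X_m\in dy)=\delta 1_C(x)\nu(dy).$$
Put
$$T=1+\min\{k\ge0:Y_k=1\},\qquad M=\mathbb E_\nu T=\frac1{\delta\pi(C)},\qquad S(f)=\sum_{j=0}^{mT-1}f(X_j).$$
Pitman's occupation formula (see [1, §1]) and the Markov property give, for measurable $F\ge0$,
$$\mathbb E_\nu\sum_{k<T}F(Z_k,Z_{k+1},\dots)=M\,\mathbb E_\pi F(Z_0,Z_1,\dots).\tag{1}$$

A Young function is a strictly increasing convex function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. We write $\|W\|_\varphi=\inf\{c>0:\mathbb E\varphi(|W|/c)\le1\}$, also for convex functions that may take the value $\infty$. A further subscript indicates the underlying or initial measure. The symbol $\simeq$ denotes equivalence at infinity, as in [1]. The decreasing rearrangement of $|W|$ on $(0,1)$ is $W^*$.

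### 1.2 Previous results

Let $\varphi,\psi$ be Young functions, with the normalization

**(A)** $\psi(t)/t\to0$ as $t\to0$, and $\psi(1)\ge1$.

The main theorem of Adamczak and Bednorz [1, Theorem 2] is
$$\|S(f)\|_{\nu,\varphi}\le2m\|T\|_{\nu,\psi}\|f\|_{\pi,\rho},\qquad\rho(x)=\sup_{y>0}\frac{\varphi(xy)-\psi(y)}y.\tag{2}$$
They show that $\rho$ is the best Young function for the class of all chains. They leave two questions open.

1. What replaces (2) for reversible chains? They note that $\rho$ is not optimal there when $\varphi(x)=x^2$ and $\psi$ is exponential. The reason is that reversible geometrically ergodic chains satisfy the central limit theorem (CLT) for all centred $f\in L^2(\pi)$ [15].
2. Their Theorem 4 gives a counterexample for every law of $f$ outside $L^\rho$, provided $\varphi^{-1}\circ\psi$ is equivalent to a Young function. Is this proviso needed?

I know of no later improvement of (2), and of no answer to either question.

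For the CLT under strong mixing, the sharp general condition is due to Doukhan, Massart and Rio [10]. Their examples show that reversibility does not help at polynomial rates. Bradley [4, 5] constructed reversible counterexamples at faster rates. He left open whether reversibility helps at rates between polynomial and exponential [5].

### 1.3 New results

Let $\mathbf e$ be an exponential variable with mean one. Define
$$\bar\varphi(x)=\mathbb E\varphi(x\mathbf e),\qquad\bar\psi(y)=\mathbb E\psi(y\mathbf e),\qquad
\bar\rho(x)=\sup_{y>0,\ \bar\psi(y)<\infty}\frac{\bar\varphi(xy)-\bar\psi(y)}y.$$
We use a growth condition on $\psi$ and a regularity condition on $\varphi$.

**(G)** There is $c$ such that $\psi(t)\le e^{ct}$ for all $t$.

**(R)** There is $\kappa\ge1$ such that $d(t)\le\kappa\,d(2t)$ for all $t>0$, where $d(t)=\log\dfrac{\varphi(t)}{\varphi(t/2)}$.

Condition (G) covers geometric ergodicity and all slower rates. Under (A) and (G), dominated convergence gives $\bar\psi(y)/y\to0$ as $y\to0$. We fix $y_0\in(0,1]$ with $\bar\psi(y_0)\le y_0$.

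Since $d\ge\log2$, condition (R) holds for every doubling $\varphi$. It also holds whenever $\log\varphi(e^u)$ is convex in $u$. If (R) holds for large $t$, then it holds for all $t$ for the equivalent function $\max(\varphi(t),t\varphi(1))$. Thus $x^p\log^qx$, $\exp(\log^\gamma x)$ and $\exp(x^\gamma)$ are covered whenever they are equivalent to Young functions.

**Theorem A (reversible chains).** *Assume (A), (G) and (R). For every reversible Harris ergodic chain, every minorization as above and every measurable $f$,*
$$\|S(f)\|_{\nu,\varphi}\le\frac{384\,\kappa}{y_0}\,m\,\|T\|_{\nu,\psi}\,\|f\|_{\pi,\bar\rho}.$$

Taking expectations in $\varphi(xy\mathbf e)\le\psi(y\mathbf e)+y\mathbf e\rho(x)$ shows that $\bar\rho\le\rho$. So the hypothesis on $f$ is never stronger than in (2), and Corollary D shows that it can be strictly weaker. Condition (R) cannot be omitted (§4.2).

**Theorem B (optimality).** *Let $\varphi$ be any Young function, let $\psi$ satisfy (A), and let $W$ be a real random variable.*

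*(i) Suppose that (G) holds and $\|W\|_{\bar\rho}=\infty$. Then there are a reversible Harris ergodic chain with $m=\delta=1$ and a function $f$ whose law under $\pi$ is that of $W$, such that $\|T\|_{\nu,\psi}<\infty$ and $\|S(f)\|_{\nu,\varphi}=\infty$.*

*(ii) If $\|W\|_\rho=\infty$, the same holds with a chain that need not be reversible.*

Theorems A and B(i) answer the first question. Theorem B(ii) answers the second.

**Theorem C (exact bound for all chains).** *Let $\hat T$ have the law $\mathbb P(\hat T=n)=n\mathbb P_\nu(T=n)/M$. For every Harris ergodic chain and every Young function $\varphi$,*
$$\mathbb E_\nu\varphi\Big(\frac{|S(f)|}m\Big)\le M\int_0^1\frac{\varphi(f^*(s)\hat T^*(s))}{\hat T^*(s)}\,ds.\tag{3}$$
*For every law of $|f|$ and every aperiodic law of $T$ with finite mean, some chain with $m=1$ and some $f\ge0$ have these laws and give equality for all $\varphi$.*

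Inequality (2) follows from (3) by scaling and the bound $\varphi(xy)/y\le\rho(x)+\psi(y)/y$.

**Corollary D.** *Let $p\ge1$ and $0<\gamma\le1$. Suppose the chain is reversible and $\mathbb E_\nu e^{cT^\gamma}<\infty$ for some $c>0$. Then the condition $\int|f|^p\log^b(e+|f|)\,d\pi<\infty$ gives the conclusions below, with $b$ as in the last column. Neither value of $b$ can be lowered.*

| Conclusion | $b$ required in [1] | $b$ for reversible chains |
|---|---|---|
| $\mathbb E_\nu\lvert S(f)\rvert^p<\infty$ | $(p-1)/\gamma$ | $(p-1)/\gamma-(p-1)$ |
| $\mathbb E_\pi\lvert S(f)\rvert^p<\infty$ | $p/\gamma$ | $p/\gamma-(p-1)$ |

For the chain started from $\pi$, we treat only this family of Young functions.

If $\pi(f)=0$ and $\mathbb E_\nu S(|f|)^2<\infty$, then the CLT and the law of the iterated logarithm hold ([9]; see [1, §4.1]). So the first row with $p=2$ saves one logarithm in both limit theorems of [1].

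For the CLT we can also work directly with mixing coefficients. Let
$$\alpha(n)=\sup_{A,B}|\mathbb P_\pi(X_0\in A,X_n\in B)-\pi(A)\pi(B)|,\qquad
\beta(n)=\int\|P^n(x,\cdot)-\pi\|_{TV}\,\pi(dx),$$
so that $\alpha(n)\le\beta(n)$. For a positive sequence $\varepsilon_n\downarrow0$, put
$$\Lambda(s)=\max\Big\{1,\ \inf_{n:\,\varepsilon_n<s}\frac n{2\log(s/\varepsilon_n)}\Big\},\qquad 0<s\le1.$$

**Theorem E.** *(i) Let $(X_n)$ be any stationary reversible chain with $\alpha(n)\le\varepsilon_n$ for all $n\ge1$. If $\pi(f)=0$ and $\int_0^1\Lambda(s)f^*(s)^2ds<\infty$, then $n^{-1/2}\sum_{k<n}f(X_k)$ converges in law to a centred, possibly degenerate, normal variable.*

*(ii) Let $W$ be centred with finite variance, and suppose $\int_0^1\Lambda(s)W^*(s)^2ds=\infty$. Then this CLT fails for some reversible Harris ergodic chain with $\beta(n)\le4\varepsilon_n$ and some $f$ distributed as $W$.*

The condition of [10] has $\min\{n:\varepsilon_n\le s\}$ in place of $\Lambda(s)$. For $\varepsilon_n=c_1e^{-c_2n^\gamma}$ with $0<\gamma\le1$, that weight has order $\log^{1/\gamma}(1/s)$ as $s\to0$, whereas $\Lambda(s)$ has order $\log^{1/\gamma-1}(1/s)$. Thus reversibility does help at intermediate rates, and at stretched exponential rates it saves exactly one logarithm.

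### 1.4 Methods and credit

The proof of Theorem A uses a weak Poincaré inequality in the sense of Röckner and Wang [16]; see [2] for Markov chains. Links between such inequalities and hitting times appear in [8, 13]. Lemma 1 adapts the Lyapunov function argument of [3], and the final integration is a good-$\lambda$ argument in the style of [7]. Lemma 4 is analogous to the description of Orlicz multipliers in [12]. Counterexamples based on long holding times appear in [10, 4].

The main new step is to use the weight $w$ defined next, which records the whole tail of $T$, together with a time change by $f$.

## 2. Proof of Theorem A

For $y\ge1$, let $G_y$ be geometric on $\{1,2,\dots\}$ with mean $y$. Since $e^{-1/(y-1)}\le1-1/y\le e^{-1/y}$, we have the stochastic inequalities
$$(y-1)\mathbf e\le_{st}G_y\le_{st}y\mathbf e+1.\tag{4}$$

Let $K(x,dy)=P^m(x,dy)-\delta1_C(x)\nu(dy)$, so that $K^n1(x)=\mathbb P_x(T>n)$. Define $w\ge1$ by
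$$1-\frac1{w(x)}=\inf_{n\ge1}\mathbb P_x(T>n)^{1/n}.$$
Then $w<\infty$ $\pi$-a.e., and $G_{w(x)}\le_{st}T$ under $\mathbb P_x$.

For a Young function $g$, the increment $\Delta g(n)=g(n)-g(n-1)$ is nondecreasing. Also $\mathbb E\Delta g(G_y)=\mathbb Eg(G_y)/y$, because $\mathbb P(G_y=n)=\mathbb P(G_y\ge n)/y$. Telescoping and (1) therefore give
$$\mathbb E_\nu g(T)=M\,\mathbb E_\pi\Delta g(T)\ge M\int\frac{\mathbb Eg(G_{w(x)})}{w(x)}\,\pi(dx).\tag{5}$$

### 2.1 A local Poincaré inequality

The next lemma is the only place in the proof where reversibility is used. The kernel $K$ itself need not be reversible.

**Lemma 1.** *For $b\ge1$ and bounded $v\ge0$,*
$$\int_{\{w\le b\}}v^2\,d\pi\le2b\,\langle v,(I-K)v\rangle_\pi.$$

*Proof.* Fix $\theta\in(1-1/b,1)$ and $\epsilon>0$. Set
$$h=\inf_{n\ge0}\theta^{-n}(K^n1+\epsilon),\qquad D_\epsilon=\{h<1+\epsilon\}.$$
Then $\epsilon\le h\le1+\epsilon$, and
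$$Kh\le\theta\inf_{n\ge1}\theta^{-n}(K^n1+\epsilon).$$
On $D_\epsilon$ the right side equals $\theta h$. Off $D_\epsilon$ we have $Kh\le1+\epsilon=h$. If $w(x)\le b$, then $\theta^{-n}K^n1(x)<1$ for some $n$, so $x\in D_\epsilon$ for all small $\epsilon$.

The measure $J(dx,dy)=\pi(dx)P^m(x,dy)$ is symmetric. It dominates $N(dx,dy)=\delta1_C(x)\pi(dx)\nu(dy)$, and hence also the transpose $N'$. So $J_0=J-(N\vee N')$ is symmetric, and
$$0\le J_0\le\pi(dx)K(x,dy).$$
Integrate the inequality
$$2v(x)v(y)\le v(x)^2\frac{h(y)}{h(x)}+v(y)^2\frac{h(x)}{h(y)}$$
against $J_0$. This gives
$$\int v(x)v(y)\,dJ_0\le\int v^2\frac{Kh}h\,d\pi\le\pi(v^2)-(1-\theta)\int_{D_\epsilon}v^2d\pi.$$
On the other hand $J_0\ge J-N-N'$, so
$$\int v(x)v(y)\,dJ_0\ge2\langle v,Kv\rangle_\pi-\langle v,P^mv\rangle_\pi\ge2\langle v,Kv\rangle_\pi-\pi(v^2).$$
Thus $(1-\theta)\int_{D_\epsilon}v^2d\pi\le2\langle v,(I-K)v\rangle_\pi$. Let $\epsilon\to0$ using Fatou's lemma, and then let $\theta\downarrow1-1/b$. ∎

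We now pass to blocks. Let $\Pi$ be the law of $Z_0$ under $\mathbb P_\pi$. For a function $u$ of a block $z=(x_0,\dots,x_m,y)$, put
$$Qu(z)=(1-y)\,\mathbb E_{x_m}u(Z_0),\qquad\mathcal D(u)=\langle u,(I-Q)u\rangle_\Pi.$$
The operator $Q$ preserves positivity, $Q1\le1$, and $\int Qu\,d\Pi\le\int u\,d\Pi$ for $u\ge0$. Hence $Q$ is a contraction on $L^2(\Pi)$. Its adjoint $Q^\dagger$ also preserves positivity and satisfies $Q^\dagger1\le1$.

**Lemma 2.** *For $b\ge1$ and bounded $u\ge0$,*
$$\int_{\{w(x_0)\le b\}}u^2\,d\Pi\le12b\,\mathcal D(u).$$

*Proof.* Let $v(x)=\mathbb E_xu(Z_0)$. Under $\mathbb P_\pi$, put
$$U=u(Z_0),\quad V_0=v(X_0),\quad V_1=(1-Y_0)v(X_m),\quad c=\mathbb E_\pi Y_0v(X_m)^2.$$
Then $\mathbb E_\pi UV_0=\mathbb E_\pi V_0^2=\mathbb E_\pi V_1^2+c$. Expanding squares gives
$$2\mathcal D(u)=\|U-V_0\|_2^2+\|U-V_1\|_2^2+c,\qquad
2\langle v,(I-K)v\rangle_\pi=\|V_0-V_1\|_2^2+c.$$
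Consequently $\langle v,(I-K)v\rangle_\pi\le2\mathcal D(u)$. By Lemma 1,
$$\mathbb E_\pi[U^2;\,w(X_0)\le b]\le2\|U-V_0\|_2^2+2\int_{\{w\le b\}}v^2d\pi\le(4+8b)\mathcal D(u).\qquad∎$$

### 2.2 The main inequality

**Proposition 3.** *Assume (R). Let $\xi\ge0$ be a measurable function of a block, and let $S_\xi=\sum_{k<T}\xi(Z_k)$. Take the rearrangements of $\xi$ and $w$ under $\Pi$ and $\pi$ respectively. Then*
$$\mathbb E_\nu\varphi\Big(\frac{S_\xi}{192\kappa}\Big)\le\frac M{12}\int_0^1\frac{\bar\varphi(\xi^*(s)w^*(s))}{w^*(s)}\,ds.\tag{6}$$

*Proof.* In Steps 1–4 we assume that $\xi$ is bounded above and bounded away from zero. Put $B(t)=\varphi(t)/t$ and $B(0)=\varphi'(0)$, where $\varphi'$ is the right derivative. The function $B$ is continuous and nondecreasing. Convexity gives
$$\tfrac12\varphi'(t/2)\le B(t)\le\varphi'(t).$$

**Step 1: a time change.** Let $\mu=\xi\Pi$ and $L=\xi^{-1}(Q-I)$. This is a bounded operator on $L^2(\mu)$, with adjoint $L^\dagger=\xi^{-1}(Q^\dagger-I)$. Both $e^{tL}$ and $e^{tL^\dagger}$ preserve the set $\{0\le u\le1\}$, and
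$$\langle u,Lu\rangle_\mu=\langle u,L^\dagger u\rangle_\mu=-\mathcal D(u).$$

Let $\mathbf e_k$ be independent copies of $\mathbf e$, independent of the chain, and put $\tilde S=\sum_{k<T}\xi(Z_k)\mathbf e_k$. This is the lifetime of the killed jump process with generator $L$. Hence $\mathbb P(\tilde S>t\mid Z_0=z)=e^{tL}1(z)$. Define
$$H(t)=\tfrac12\Big(\|e^{tL/2}1\|_{L^2(\mu)}^2+\|e^{tL^\dagger/2}1\|_{L^2(\mu)}^2\Big).$$
Then $H$ is smooth and nonincreasing, $H(0)=\int_0^1\xi^*\,ds$, and
$$\int e^{tL}1\,d\mu=\langle e^{tL^\dagger/2}1,e^{tL/2}1\rangle_\mu\le H(t).$$

For a Young function $g$ and $r,a\ge0$, we have $\mathbb E[g(r+a\mathbf e)-g(r)]=a\,\mathbb Eg'(r+a\mathbf e)$. Telescoping and (1) therefore give
$$\mathbb E_\nu g(\tilde S)=M\,\mathbb E_\pi\big[g(\tilde S)-g(\tilde S-\xi(Z_0)\mathbf e_0)\big]=M\,\mathbb E_\pi\big[\xi(Z_0)g'(\tilde S)\big].$$
Take $g(t)=\varphi(t/2)$, so that $g'\le B$. The conditional expectation of $\tilde S$ given the blocks is $S_\xi$. By Jensen's inequality,
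$$\mathbb E_\nu\varphi(S_\xi/2)\le M\mathcal I,\qquad\text{where }\ \mathcal I=B(0)H(0)+\int_0^\infty H\,dB.\tag{7}$$

**Step 2: decay of $H$.** Put $F=12\xi^*w^*$, and for $\lambda>0$ put
$$\omega(\lambda)=\int_0^1\xi^*(s)1_{\{F(s)>\lambda\}}\,ds.$$
For $s\in(0,1)$, the set $\{\xi>\xi^*(s)\}\cup\{w(x_0)>w^*(s)\}$ has $\Pi$-measure at most $2s$. Its $\mu$-measure is therefore at most $2\int_0^s\xi^*$. Applying Lemma 2 on the complement, we get for $0\le u\le1$
$$\int u^2d\mu\le F(s)\mathcal D(u)+2\int_0^s\xi^*.$$
The function $F$ is nonincreasing. Letting $s$ decrease to the length of the interval $\{F>\lambda\}$ yields
$$\int u^2d\mu\le\lambda\mathcal D(u)+2\omega(\lambda).$$
If that length is $1$, this inequality is trivial.

Apply it to $u=e^{tL/2}1$ and to $u=e^{tL^\dagger/2}1$. We obtain $H\le-\lambda H'+2\omega(\lambda)$, and hence
$$H(t)\le e^{-t/(2\lambda)}H(t/2)+2\omega(\lambda)\qquad(t,\lambda>0).$$
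Choose $\lambda=\lambda(t):=t/(4d(t))$. Since $e^{-d(t)}=B(t/2)/(2B(t))$, this gives
$$H(t)\le\frac14\Big(\frac{B(t/2)}{B(t)}\Big)^2H(t/2)+2\omega(\lambda(t)).\tag{8}$$

**Step 3: integration.** Let $\eta$ be the finite measure on $(0,\infty]$ with $\eta((t,\infty])=H(t)$. For $r>0$, set
$$\mathcal I_r=B(0)H(0)+\int_0^rH\,dB=\int B(x\wedge r)\,\eta(dx)<\infty.$$
If $t\le r\wedge2x$, then $B(t/2)\le\min(B(t),B(x\wedge r))$. Fubini's theorem and the substitution $z=B(t)$ give
$$\int_0^r\Big(\frac{B(t/2)}{B(t)}\Big)^2H(t/2)\,dB(t)\le\int\!\!\int_0^\infty\min\Big(1,\frac{B(x\wedge r)}z\Big)^2dz\,\eta(dx)=2\mathcal I_r.$$
Integrating (8) against $dB$ on $(0,r)$, we find
$$\mathcal I_r\le B(0)H(0)+\tfrac12\mathcal I_r+2\int_0^\infty\omega(\lambda(t))\,dB(t).$$
Absorb the middle term and let $r\to\infty$. By Fubini's theorem,
$$\mathcal I\le4\int_0^1\xi^*(s)\Big[B(0)+\int_0^\infty1_{\{\lambda(t)<F(s)\}}\,dB(t)\Big]ds.\tag{9}$$

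**Step 4: use of (R).** Fix $s$, and let $y=8\kappa F(s)=96\kappa\,\xi^*(s)w^*(s)$. If $\lambda(t)<F(s)$, then $2t/y<d(t)/\kappa\le d(2t)$. Therefore
$$\frac{\bar\varphi(y)}y=\mathbb E\varphi'(y\mathbf e)\ge e^{-2t/y}\varphi'(2t)\ge e^{-d(2t)}B(2t)=\frac{B(t)}2.$$
Also $\bar\varphi(y)/y\ge B(0)$. Since $B$ is continuous and nondecreasing, the bracket in (9) is at most $2\bar\varphi(y)/y$. Together with (7), this gives
$$\mathbb E_\nu\varphi(S_\xi/2)\le\frac M{12}\int_0^1\frac{\bar\varphi(96\kappa\,\xi^*w^*)}{w^*}\,ds.$$
Replacing $\xi$ by $\xi/(96\kappa)$ proves (6).

**Step 5: general $\xi$.** If $\xi=0$ $\Pi$-a.e., then $S_\xi=0$ $\mathbb P_\nu$-a.s. by (1). Otherwise choose $s_0$ with $\xi^*(s_0)>0$. We may assume that the integral in (6) is finite, so $\bar\varphi$ is finite near $0$.

Apply (6) to $\xi_n=(\xi\vee n^{-1})\wedge n$. Once $1/n<\xi^*(s_0)$, the integral for $\xi_n$ exceeds the integral for $\xi$ by at most $\bar\varphi(w^*(s_0)/n)$, which tends to $0$. Fatou's lemma finishes the proof. ∎

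### 2.3 Conclusion of the proof

Let $\ell=\|T\|_{\nu,\psi}<\infty$ and $b>\|f\|_{\pi,\bar\rho}$. Jensen's inequality and $\psi(1)\ge1$ give $\ell\ge M\ge1$. Define
$$U(z)=\frac1{mb}\sum_{j<m}|f(x_j)|,\qquad V=\frac{y_0w}{2\ell},\qquad\xi=\frac{y_0U}{2\ell}.$$
By convexity and stationarity, $\int\bar\rho(U)\,d\Pi\le1$.

On $\{w<2\}$ we have $V\le y_0$, so $\bar\psi(V)/V\le1$. On $\{w\ge2\}$, (4) gives
$$\frac{\bar\psi(V)}V\le\frac{2\ell}w\,\bar\psi\Big(\frac w{2\ell}\Big)\le2\ell\,\frac{\mathbb E\psi(G_w/\ell)}w.$$
So (5), with $g(t)=\psi(t/\ell)$, yields $\int\bar\psi(V)/V\,d\pi\le1+2\ell/M$.

Now $\xi^*w^*=U^*V^*$, and $\bar\varphi(xy)/y\le\bar\rho(x)+\bar\psi(y)/y$. By Proposition 3,
$$\mathbb E_\nu\varphi\Big(\frac{S_\xi}{192\kappa}\Big)\le\frac{My_0}{24\ell}\int_0^1\frac{\bar\varphi(U^*V^*)}{V^*}\,ds\le\frac M{24\ell}\Big(2+\frac{2\ell}M\Big)\le1.$$
Since $S_\xi\ge y_0|S(f)|/(2\ell mb)$, Theorem A follows. ∎

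## 3. Proofs of Theorems C and B

### 3.1 Proof of Theorem C

Define the law of a pair $(U,V)$ by
$$\mathbb Eg(U,V)=\frac1{mM}\,\mathbb E_\nu\sum_{j<mT}g(|f(X_j)|,T).$$
By (1), $U$ has the law of $|f|$ under $\pi$. The variable $V$ has the law of $\hat T$. Jensen's inequality gives
$$\mathbb E_\nu\varphi\Big(\frac{|S(f)|}m\Big)\le\mathbb E_\nu\frac1{mT}\sum_{j<mT}\varphi(T|f(X_j)|)=M\,\mathbb E\frac{\varphi(UV)}V.$$
Next,
$$\frac{\varphi(uv)}v=\int_0^\infty\!\!\int_0^\infty1_{\{u>r\}}1_{\{\varphi'(rv)>t\}}\,dt\,dr.$$
The expectation of a product of two indicators is at most the smaller of their expectations. Here the indicators are nondecreasing in $u$ and in $v$ respectively, so the pair $(U^*,V^*)$ attains this bound for all $r,t$. This proves (3).

For equality we use the tower of [1, §3.1]. Let $h:(0,1)\to\{1,2,\dots\}$ and $g:(0,1)\to\mathbb R$ be measurable, and put $M^{-1}=\int_0^1ds/h(s)$. The states are the pairs $(s,i)$ with $1\le i\le h(s)$. They form a standard Borel space, which we may regard as Polish.

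Below the top set $C=\{i=h(s)\}$, the chain moves from $(s,i)$ to $(s,i+1)$. From $C$ it jumps according to $\nu(ds\times\{1\})=M\,ds/h(s)$. The stationary law is $\pi(ds\times\{i\})=ds/h(s)$, and the chain is Harris ergodic if the law of $h$ is aperiodic.

The function $f(s,i)=g(s)$ has under $\pi$ the law of $g$. From the state $(s,1)$ we have $T=h(s)$ and $S(f)=g(s)h(s)$. The choice $g=f^*$, $h=\hat T^*$ gives the prescribed laws and equality in (3). ∎

### 3.2 A selection lemma

Let $(\Phi,\Psi,\varrho)$ be either $(\varphi,\psi,\rho)$ or $(\bar\varphi,\bar\psi,\bar\rho)$. We read the quotients $\Phi(xy)/y$ and $\Psi(y)/y$ as $0$ at $y=0$. Both are nondecreasing in $y$.

**Lemma 4.** *Let $g$ be a function on $(0,1)$ with $\|g\|_\varrho=\infty$. There is a finite measurable function $y\ge0$, vanishing on a set of measure at least $1/2$, such that*
$$\int_0^1\frac{\Psi(y)}y\,ds\le1,\qquad\int_0^1\frac{\Phi(\theta|g|y)}y\,ds=\infty\quad\text{for all }\theta>0.$$

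*Proof.* Fix $n\ge2$. By assumption, $\int\varrho(4^{-n}|g|)>1$. Since $\Phi$ and $\Psi$ are left continuous, the supremum defining $\varrho$ can be taken over rationals. By monotone convergence there is a simple function $z\ge0$ with
$$A:=\int\frac{\Psi(z)}z<\infty,\qquad\int\frac{\Phi(4^{-n}|g|z)}z\ge A+1.$$
Divide $(0,1)$ into $N=\lceil2^n(A+1)\rceil$ intervals, on each of which $1+\Psi(z)/z$ has integral $(A+1)/N\le2^{-n}$. On one of them, $\Phi(4^{-n}|g|z)/z$ has integral at least $(A+1)/N\ge2^{-n-1}$. Let $y_n$ equal $z$ on this interval and $0$ elsewhere.

The support of $y_n$ has measure at most $2^{-n}$. By the Borel–Cantelli lemma, $y=\sup_{n\ge2}y_n$ is a.e. a finite maximum; set $y=0$ on the exceptional null set. The support of $y$ has measure at most $1/2$, and $\int\Psi(y)/y\le\sum_{n\ge2}2^{-n}$. Whenever $4^{-n}\le\theta$, convexity gives
$$\int\frac{\Phi(\theta|g|y)}y\ge\theta\,4^n\,2^{-n-1}.$$
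Let $n\to\infty$. ∎

### 3.3 Proof of Theorem B

Realize $W$ as a function $g$ on $(0,1)$, and take $y$ from the corresponding case of Lemma 4.

**(ii)** Use the tower with $h=\lfloor y\rfloor+1$. It is Harris ergodic, because $h=1$ on a set of positive measure. Since $y\le h\le2\max(1,y)$,
$$\mathbb E_\nu\psi(T/2)=M\int\frac{\psi(h/2)}h<\infty,\qquad\mathbb E_\nu\varphi(\theta|S(f)|)=M\int\frac{\varphi(\theta|g|h)}h=\infty$$
for every $\theta>0$.

**(i)** Put $h=2\max(1,y/y_0)$. Take the state space $(0,1)\times\{0,1\}$ with the uniform law $\pi$. Let $C=(0,1)\times\{0\}$ and $f(s,i)=g(s)$. Define
$$\nu(ds\times\{1\})=\frac{ds}{h(s)},\qquad\nu(ds\times\{0\})=\Big(1-\int_0^1\frac1h\Big)ds.$$
From $C$ the chain jumps according to $\nu$. At $(s,1)$ it stays with probability $1-1/h(s)$, and otherwise jumps to a uniform point of $C$.

The stationary flow between $(ds,1)$ and $(ds',0)$ is $ds\,ds'/(2h(s))$ in both directions, and the flow within $C$ is symmetric. So the chain is reversible with respect to $\pi$. It is Harris ergodic, since the atom $C$ is reached a.s. from every state and $\nu(C)\ge1/2$.

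From $C$ we have $T=1$. From $(s,1)$ we have
$$T=G_{h(s)}+1,\qquad S(f)=g(s)G_{h(s)}+W',$$
where $W'$ is an independent copy of $W$. By (4) and convexity,
$$\mathbb E_\nu\psi(y_0T/4)\le\psi(y_0)+\int\frac{\bar\psi(y_0h/2)}h\,ds.$$
This is finite, because $y_0h/2=\max(y_0,y)$.

Suppose that $\|S(f)\|_{\nu,\varphi}<\infty$. Restrict to an event $\{|W'|\le c\}$ of positive probability. By independence, $\int\mathbb E\varphi(\theta|g|G_h)/h\,ds<\infty$ for some $\theta>0$. But (4) gives $G_h\ge_{st}h\mathbf e/2$, and $h\ge y$. So this integral is at least $\int\bar\varphi(\theta|g|y/2)/y\,ds=\infty$, a contradiction. ∎

## 4. Stretched exponential tails, and the need for (R)

### 4.1 Proof of Corollary D

Put $a=1/\gamma-1$. Take $\psi\simeq\exp(x^\gamma)$ satisfying (A), and a doubling Young function $\varphi\simeq x^p\log^qx$ with $q\ge0$. Then $\bar\varphi\asymp\varphi$. We claim that
$$\bar\rho(x)\simeq x^p\log^{q+(p-1)a}x.\tag{10}$$
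If $\gamma=1$, then $\bar\psi$ is finite near $0$ and infinite beyond a finite point, so (10) is immediate.

If $\gamma<1$, Laplace's method gives $\log\bar\psi(y)\asymp y^{1/a}$ as $y\to\infty$. For large $x$, the expression defining $\bar\rho(x)$ is therefore negative unless $y\le c_1\log^ax$. This gives the upper bound in (10). The choice $y=c_2\log^ax$ with small $c_2$ gives the lower bound.

The first row of the table and its optimality now follow from Theorems A and B(i), with $q=0$.

For the second row we may assume $f\ge0$. By (1), $M\,\mathbb E_\pi S(f)^p\le\mathbb E_\nu[T\,S(f)^p]$. For $t,z\ge0$ and $\epsilon>0$, considering separately whether $z\le e^{\epsilon t^\gamma}$ gives
$$tz\le te^{\epsilon t^\gamma}+z(\epsilon^{-1}\log_+z)^{1/\gamma}.$$
So it suffices to take $\epsilon<c$ and apply Theorem A with $q=1/\gamma$. By (10), the exponent required is $1/\gamma+(p-1)a=pa+1$, as stated.

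To prove optimality of the second row, consider the following chain on $\{0,1,\dots\}$. Put $L_0=1$ and $L_k=k^a$ for $k\ge1$. From $k$ the chain moves up with probability $1/(3L_k)$, moves down with probability $2/(3L_k)$ if $k\ge1$, and otherwise stays. It is reversible, with $\pi(k)\propto L_k2^{-k}$. Take $C=\{0\}$ and $\nu=P(0,\cdot)$.

Starting from $1$, the number $N$ of moves needed to reach $0$ has an exponential tail, and all states visited are at most $N$. By (4),
$$T\le_{st}1+\sum_{i\le N}(N^a\mathbf e_i+1)\le1+\Big(\sum_{i\le N}(1+\mathbf e_i)\Big)^{1/\gamma}.$$
Hence $\mathbb E_\nu e^{cT^\gamma}<\infty$ for some $c>0$.

Let $N_k$ be the number of visits to $k\ge1$ before time $T$. Reversibility gives $\pi(j)\mathbb E_jN_k=\pi(k)\mathbb E_kN_j$ for $j,k\ge1$. Also $\mathbb E_kN_j\ge L_j$ for $1\le j\le k$. Thus $\mathbb E_\pi N_k\ge c'\pi(k)k^{a+1}$ for some $c'>0$.

Since $\mathbb E_\pi[N_k\mid N_k>0]\ge L_k$, Jensen's inequality gives $\mathbb E_\pi N_k^p\ge L_k^{p-1}\mathbb E_\pi N_k$. So for $f\ge0$,
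$$\mathbb E_\pi S(f)^p\ge\sum_{k\ge1}f(k)^p\,\mathbb E_\pi N_k^p\ge c'\sum_{k\ge1}f(k)^pk^{pa+1}\pi(k).$$
Take $f(0)=0$ and $f(k)^p=1/(\pi(k)k^{pa+2})$. The last sum diverges. But $\log(e+f(k))=O(k)$, so $\int f^p\log^b(e+f)\,d\pi<\infty$ for every $0\le b<pa+1$. ∎

### 4.2 Theorem A fails without (R)

Take the preceding chain with $a=0$, so that $\pi(k)=2^{-k-1}$. Let $\psi(t)=e^{2t}-1-2t$. Then $\|T\|_{\nu,\psi}<\infty$. Since $\bar\psi(y)=\infty$ for $y\ge1/2$, we have $\bar\rho\le\bar\varphi$ for every $\varphi$.

For even integers $n_j$, put $t_j=n_j^2$ and $c_j=2^{n_j}/(j^2t_j)$. Choose the $n_j$ inductively so large that $\log n_j\ge j^3$ and, for $j\ge2$,
$$n_j\ge2n_{j-1},\qquad t_j2^{-n_j/2}\Big(1+\sum_{i<j}c_i\Big)\le j^{-2},\qquad c_jt_{j-1}e^{-t_j/t_{j-1}}\le j^{-2}.\tag{11}$$
Define
$$\varphi(t)=t+\sum_ic_i(t-t_i)_+,\qquad\text{so that}\qquad\bar\varphi(x)=x+\sum_ic_ixe^{-t_i/x}.$$
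Let $f(k)=t_j/(n_j-k+1)$ for $n_j/2<k\le n_j$, and let $f=0$ elsewhere.

Expand $\int\bar\varphi(f)\,d\pi$ as a sum over $i$ and over the ranges $n_j/2<k\le n_j$. The linear term and the terms with $i<j$ are summable by the second inequality in (11). The terms with $i>j$ are summable by the third. The term with $i=j$ is at most $j^{-2}\sum_{l\ge1}(2/e)^l$. Hence $\|f\|_{\pi,\bar\rho}<\infty$.

By the gambler's ruin formula, the cycle reaches $n_j$ with probability at least $2^{-n_j}/3$. In that case $S(f)\ge t_j\log(n_j/2)$. So for every $\theta>0$,
$$\mathbb E_\nu\varphi(\theta S(f))\ge\sup_j\frac{\theta\log(n_j/2)-1}{3j^2}=\infty.$$

## 5. Proof of Theorem E

The function $\Lambda$ is finite, nonincreasing and left continuous.

**(i)** Let
$$\mathcal E(u)=\langle u,(I-P)u\rangle_\pi=\tfrac12\mathbb E_\pi(u(X_1)-u(X_0))^2.$$
We use the theorem of Kipnis and Varadhan [11]: for a stationary ergodic reversible chain, the CLT holds for a centred $f\in L^2(\pi)$ if there is $c$ with $\pi(fu)^2\le c\,\mathcal E(u)$ for all $u\in L^2(\pi)$. Our chain is ergodic because it is strongly mixing, and $f\in L^2(\pi)$ because $\Lambda\ge1$.

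First let $0\le u\le1$ have variance $v>0$, and put $\epsilon=\mathcal E(u)/v$. Write $u=\int_0^11_{\{u>t\}}dt$ to bound the covariance from above. Apply Jensen's inequality to the spectral measure to bound it from below. This gives
$$\varepsilon_n\ge\alpha(2n)\ge\operatorname{Cov}(u(X_0),u(X_{2n}))\ge v(1-\epsilon)^{2n}.$$
If $\epsilon\le1/2$, the last expression is at least $ve^{-4n\epsilon}$, so $\epsilon\ge\log(v/\varepsilon_n)/(4n)$ for every $n$. Hence
$$\mathcal E(u)\ge\frac v{8\Lambda(v)},\tag{12}$$
and this is also true when $\epsilon>1/2$.

We next use Maz'ya's truncation method [14]. Let $u\ge0$ be in $L^2(\pi)$ with $\pi(u>0)\le1/2$. For $k\in\mathbb Z$, put
$$u_k=\min((u-2^k)_+,2^k),\qquad s_k=\pi(u\ge2^{k+1}).$$
Since $\sum_k|u_k(x)-u_k(y)|=|u(x)-u(y)|$, we have $\sum_k\mathcal E(u_k)\le\mathcal E(u)$. By the Cauchy–Schwarz inequality, $\operatorname{Var}(2^{-k}u_k)\ge\frac12\pi(4^{-k}u_k^2)\ge s_k/2$. So (12) gives
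$$\mathcal E(u)\ge\sum_{k:\,s_k>0}\frac{4^ks_k}{16\Lambda(s_k/2)}\ge\frac1{16}\int_0^1\sum_k\frac{4^k1_{\{u^*(s)\ge2^{k+1}\}}}{\Lambda(s/2)}\,ds\ge\frac1{256}\int_0^1\frac{u^*(s)^2}{\Lambda(s/2)}\,ds.$$

Let $A=\int_0^1\Lambda(s)f^*(s)^2ds$. Since $f^*$ is nonincreasing, $\int_0^1\Lambda(s/2)f^*(s)^2ds\le2A$. The Hardy–Littlewood and Cauchy–Schwarz inequalities give
$$\pi(fu)^2\le\Big(\int_0^1f^*u^*\,ds\Big)^2\le512A\,\mathcal E(u).$$
For general $u\in L^2(\pi)$, subtract a median and apply this bound to $u_+$ and $u_-$. Since $\pi(f)=0$ and $\mathcal E(u_+)+\mathcal E(u_-)\le\mathcal E(u)$, we obtain $\pi(fu)^2\le1024A\,\mathcal E(u)$. This proves (i).

**(ii)** Let $\pi$ be the uniform law on $(0,1)^2$. Choose $f$ with the law of $W$ such that $|f(s,t)|=W^*(s)$, using $t$ to randomize the sign.

For $r\in[0,1]$, define a kernel $P_r$ as follows. It leaves $(s,t)$ fixed if $s\le r$, and otherwise sends it to a uniform point of $(r,1)\times(0,1)$. These kernels are conditional expectations onto nested $\sigma$-fields. They are therefore self-adjoint, and $P_rP_{r'}=P_{r\wedge r'}$.

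Let $R\in[0,1]$ be a random variable with $\mathbb P(R<s)=1/\Lambda(s)$ for $0<s\le1$, and set $P=\mathbb EP_R$. Then $P$ is reversible, and $P^n=\mathbb EP_{R_n}$, where $R_n$ is the minimum of $n$ independent copies of $R$. At every point,
$$\|P^n((s,t),\cdot)-\pi\|_{TV}\le\mathbb P(R_n\ge s)+\mathbb ER_n\longrightarrow0,$$
so the chain is Harris ergodic. By the definition of $\Lambda$,
$$\beta(n)\le2\,\mathbb ER_n=2\int_0^1\Big(1-\frac1{\Lambda(s)}\Big)^nds\le2\int_0^1\min\Big(1,\frac{\varepsilon_n}s\Big)^2ds\le4\varepsilon_n.$$

Finally we use a theorem of Brown, Rosenthal and Zhou [6, §2]. If a stationary irreducible aperiodic chain satisfies the $\sqrt n$-CLT for $f\in L^1(\pi)$ with variance $\sigma^2$, and $r(x)=P(x,\{x\})$, then
$$\int_{\{r<1\}}f^2\frac r{1-r}\,d\pi\le\sigma^2.$$
In our chain $r(s,t)=1-1/\Lambda(s)$. The integral therefore equals $\int_0^1(\Lambda(s)-1)W^*(s)^2ds=\infty$, and the CLT fails. ∎
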